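\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bd}{\partial}
\newcommand{\Z}{\mathbb{Z}}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\title{Building Lorenz-Smale flows in $S^3$ with one handle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Sullivan's classification of Lorenz-Smale flows in
the 3-sphere. An Euler characteristic count produces a disk outside the
thickened template. Adding it as a 2-handle gives a solid torus or a trefoil
exterior, and these are the two cases of the theorem.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Closed orbits in $S^3$ can be knotted and linked, and one would like to know
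which patterns a given kind of dynamics allows. Wada \cite{W} settled this for
nonsingular Morse-Smale flows. For {\em Smale flows}, whose saddle sets may be
chaotic, Franks \cite{F} found the possible Lyapunov graphs, but these do not
record how the basic sets are embedded. Sullivan \cite{S} solved the embedding
problem for flows with one attracting orbit, one repelling orbit and a saddle
set modeled by the Lorenz template. Yu \cite{Y1} extended the study to
Lorenz-like templates and to other 3-manifolds, and Liu and Zhao \cite{LZ} gave
isotopy invariants for such flows.

Our purpose is to simplify the proof of Sullivan's theorem. His argument has
three cases, according to how the two bands of the template meet a torus around
the attractor. The hardest case computes Alexander polynomials twice, by a
formula of Franks and by Fox calculus, and ends with a satellite argument. The
examples are built separately from drawings. Here there is one reduction, the
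addition of a 2-handle, followed by two short cases. The reduction is
reversible, so it constructs the examples as well. No polynomial, satellite or
drawing is needed. The only computations are a word of six letters and a
product of $2\times2$ matrices.

Several ingredients have precedents. The decomposition of $S^3$ into three
pieces, the absorption of a collar into a solid torus, the trefoil relation, and
the disk bounded by the third dividing curve all occur in \cite{S}. Yu
\cite{Y2}, following B\'eguin and Bonatti \cite{BB}, attaches 2-handles and
thickened surfaces to thickened templates. Lemma~\ref{lem_trefoil} is a
topological form of the relation between the Lorenz template and the trefoil
complement described by Ghys \cite{G} and by Bonatti and Pinsky \cite{BP}.
Proposition~\ref{prop_P} is classical. The closest work after \cite{S} is
\cite{Y1}, which also uses thickened templates. We have not had its text at
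hand, and individual steps below may have counterparts there.

Sections \ref{sec1} and \ref{sec2} fix the background. The classification
(Theorem~\ref{thm_LS}) is stated and proved in Section~\ref{sec3}.

\section{Knots and solid tori} \label{sec1}

All embeddings are tame, and corners are rounded when convenient. The
{\em framing\/} of a knot lying on an orientable surface is its linking number
with a parallel copy in that surface. A simple closed curve on the standard
torus either bounds a disk there, and is an unknot with framing $0$, or is a
$(p,q)$ curve with $p,q$ coprime and framing $pq$. Up to orientation and mirror
image, $p,q\ge0$. The curve is knotted exactly when $p,q\ge2$, and its genus is
then $(p-1)(q-1)/2$.

For an unknotted band the framing is the number of full twists. For a knotted
band the word ``twist'' requires a convention, which \cite{S} leaves implicit.
We take the {\em twist\/} of a band along a positive torus knot to be its framing
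minus twice the genus; compare the visual twist of \cite{S95}. Framing $pq$ thus
means twist
\[ pq-(p-1)(q-1)=p+q-1 . \]
We shall determine the framing itself, so nothing depends on this convention.

A curve or annulus on the boundary of a solid torus is {\em longitudinal\/} if
it runs once along the core. We use the following textbook facts; see \cite{R}
for (a) and \cite[Chapters 3 and 6]{BZ} for (c).

\begin{prop} \label{prop_facts}
\begin{itemize}
\item[(a)] A torus in $S^3$ bounds a solid torus on at least one side. If it
does so on both sides, it is standard and the two cores form a Hopf link.
\item[(b)] If a solid torus $V$ is glued to a solid torus $V'$ along an annulus
that is longitudinal in $V$, then $V$ is a collar on that annulus. Hence
$V\cup V'$ is a solid torus with the same core as $V'$.
\item[(c)] The trefoil has group $\langle g,h\mid ghg=hgh\rangle$, with meridian
$g$ and preferred longitude $(gh)^3g^{-6}$. Any knot with this group is a
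trefoil, of one hand or the other.
\end{itemize}
\end{prop}

The next proposition is Property P for the trefoil (see \cite{Mos}). We include
the proof.

\begin{prop} \label{prop_P}
Embed the exterior $N$ of a trefoil in $S^3$ in any way, and let $W$ be the
closure of its complement. Then $W$ is a solid torus whose meridian is the
meridian of the original trefoil. In particular the core of $W$ is a trefoil.
\end{prop}

\begin{proof}
Since $\pi_1N$ is not abelian, $W$ is a solid torus by
Proposition~\ref{prop_facts}(a). Killing the meridian $m$ of $W$ kills
$\pi_1N$. Abelianizing, we see that $m^{\pm1}=g\,((gh)^3g^{-6})^n$ for some $n$.
The matrices
\[ g=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
   h=\begin{pmatrix}1&0\\-1&1\end{pmatrix} \]
satisfy $ghg=hgh$ and $(gh)^3=-I$. So they define a homomorphism from $\pi_1N$
to $SL_2(\Z/(6n-1))/\{\pm I\}$ that kills $m$. It kills $g$ only if $n=0$.
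Hence $m=g^{\pm1}$, and the embedding of $N$ extends to a homeomorphism of $S^3$
taking the trefoil to the core of $W$.
\end{proof}

\section{Flows and templates} \label{sec2}

A nonsingular flow is a {\em Smale flow\/} if its chain-recurrent set is
hyperbolic and one-dimensional, and its stable and unstable manifolds meet
transversely. Collapsing the stable direction in a suitable neighborhood of a
chaotic saddle set gives a branched surface, called a {\em template\/}
\cite{BW}.

\begin{defn}
A {\em Lorenz-Smale flow\/} is a Smale flow on $S^3$ whose basic sets are an
attracting closed orbit $a$, a repelling closed orbit $r$, and a saddle set
modeled by an embedding of the Lorenz template.
\end{defn}

We describe the thickened Lorenz template $L$ in coordinates. Give the box
$[0,3]^2\times[0,1]$ coordinates $(u,s,t)$ and the flow $\bd/\bd t$. Glue two
strips of the top to two strips of the bottom by
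\[ \begin{array}{lll}
x: & (u,s,1)\sim(3u,\ s/3,\ 0), & 0\le u\le1,\\
y: & (u,s,1)\sim(3u-6,\ 2+s/3,\ 0), & 2\le u\le3 .
\end{array} \]
Collapsing the $s$ direction gives the Lorenz template. This is its only
orientable thickening: both bands preserve the $u$ direction, hence also the $s$
direction, and a reflection in $s$ exchanges their order at the branch line.

To obtain an isolating neighborhood one moves the side faces slightly outward
and tilts them. This does not affect the topology, so we keep the straight faces
for our coordinates. The {\em exit set\/} $\bd_+L$ consists of the faces $u=0$
and $u=3$ and the unglued strip of the top. The {\em entrance set\/} $\bd_-L$
consists of the faces $s=0$ and $s=3$ and the unglued strip of the bottom. Each
is a pair of pants, made of two annuli and a connecting strip.

These two sets meet in three {\em dividing curves}. The edges $u=s=0$ and
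$u=s=3$ close up to give two of them, $\alpha$ and $\beta$. They run along the
two bands, and the knot type and framing of a band are those of $\alpha$ or
$\beta$ on $\bd L$. The symmetry $(u,s,t)\mapsto(3-u,3-s,t)$ exchanges them.
The third curve $\gamma$ is the circuit
\begin{align*}
(0,3,0)&\to(0,3,1)\overset{x}{\sim}(0,1,0)
        \to(0,2,0)\overset{y^{-1}}{\sim}(2,0,1)
        \to(1,0,1)\overset{x}{\sim}(3,0,0)\\
       &\to(3,0,1)\overset{y}{\sim}(3,2,0)
        \to(3,1,0)\overset{x^{-1}}{\sim}(1,3,1)
        \to(2,3,1)\overset{y}{\sim}(0,3,0).
\end{align*}
The glued strips are meridian disks $D_x$ and $D_y$ of the genus two handlebody
$L$. The curve $\alpha$ crosses $D_x$ once and misses $D_y$, and $\beta$ does
the opposite. In the free group $\pi_1L=\langle x,y\rangle$, the circuit reads
\begin{equation} \label{eq_word}
\gamma=x\,y^{-1}x\,y\,x^{-1}y .
\end{equation}

\begin{defn}
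Let $M$ be a compact 3-manifold whose boundary is divided along circles into two
surfaces $\bd_+M$ and $\bd_-M$. A {\em completion\/} of $M$ is an embedding of
$M$ in $S^3$ together with solid tori $A$ and $R$ such that $S^3=A\cup M\cup R$,
the three interiors are disjoint, $A\cap M=\bd_+M$ and $R\cap M=\bd_-M$.
\end{defn}

The following translation is also the starting point of \cite{S}.

\begin{prop} \label{prop_flows}
Each Lorenz-Smale flow gives a completion of $L$, in which $L$ models the saddle
set and $a$ and $r$ are the cores of $A$ and $R$. Each completion of $L$ arises
in this way.
\end{prop}

\begin{proof}
Remove tubular neighborhoods of $a$ and $r$ whose boundaries are transverse to
the flow. What remains is an isolating neighborhood of the saddle set to which
no departing orbit returns. For any template, such a neighborhood is equivalent
to the thickened template with a product flow $F\times[0,1]$ attached along the
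dividing curves, for some compact surface $F$ \cite[Theorem 4.4]{Y2}. Divide
$F\times[0,1]$ along $F\times\{1/2\}$ and add the halves to the two solid tori.

Conversely, given a completion, thicken $F=A\cap R$ and give it the product
flow. Together with the flow on $L$, this is transverse to $\bd A$ and $\bd R$.
Extend it over $A$ with one attracting orbit and over $R$ with one repelling
orbit, smoothing in collars. No orbit returns to $L$, so there are exactly three
basic sets. The stable and unstable manifolds of the saddle set meet only in
that set, where they are transverse. Every other intersection involves the open
basin of $a$ or of $r$, and so is transverse too.
\end{proof}

\section{Lorenz-Smale flows} \label{sec3}

As in \cite{S}, we work up to isotopy, mirror image and flow reversal, and
ignore the orientations of $a$ and $r$. The template is {\em standard\/} if its
bands are unknotted, untwisted and unlinked.

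\begin{thm}[Sullivan] \label{thm_LS}
Every Lorenz-Smale flow has one of the following forms, and all of them occur.
\begin{itemize}
\item[(H)] The link $a\cup r$ is a Hopf link. One band is unknotted, untwisted
and unlinked from the other. The other band is
\begin{itemize}
\item[(1)] unknotted and untwisted, so that the template is standard; or
\item[(2)] unknotted with $n$ full twists, where $n\neq0$ is arbitrary; or
\item[(3)] a $(p,q)$ torus knot with framing $pq$, that is, with twist $p+q-1$,
where $p,q\ge2$ are arbitrary coprime integers.
\end{itemize}
\item[(T)] The link $a\cup r$ consists of a trefoil and one of its meridians.
The template is standard, and the cores of both bands are meridians of the
trefoil.
\end{itemize}
\end{thm}

\begin{proof}
By Proposition~\ref{prop_flows} we must find the completions of $L$. For a
dividing curve $c$, let $L_c$ be $L$ with a 2-handle attached along $c$. The two
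ends of the handle cap off $c$ in the exit and entrance sets. This turns them
into annuli $\bd_\pm L_c$, each bounded by the other two dividing curves.

Take a completion of $L$ and put $F=A\cap R$. The torus $\bd A$ is the union of
$F$ and a pair of pants, so
\[ \chi(F)=1 . \]
Since $F$ has no closed component, {\em one of its components is a disk}. Let
$c$ be its boundary. A thin neighborhood of the disk in $A\cup R$ is a 2-handle,
which we transfer to $L$. Each solid torus loses only a collar on a disk, so we
get a completion of $L_c$ with the same link $a\cup r$.

This step can be undone. Given any completion of any $L_c$, cut the handle along
its core disk and add the halves to $A$ and $R$. The result is a completion of
$L$. There are now two cases.

\medskip\noindent
{\bf CASE 1:} A disk component of $F$ is bounded by $\alpha$ or $\beta$.

By symmetry let it be $\alpha$. The disk shows that $\alpha$ is unknotted, has
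framing $0$ and is split from $\beta$. The 2-handle along $\alpha$ cancels the
1-handle dual to $D_x$. So $L_\alpha$ is a solid torus with meridian disk $D_y$,
and $\beta$ and the annuli $\bd_\pm L_\alpha$ are longitudinal.

By Proposition~\ref{prop_facts}(b), $A\cup L_\alpha$ is a solid torus with core
$a$. Its complement is the interior of $R$. Therefore $\bd R$ is a standard
torus and $a\cup r$ is a Hopf link. Since $\bd_-L_\alpha\subset\bd R$, the curve
$\beta$ lies on this torus and takes its framing from it. The list of such
curves in Section~\ref{sec1} is the list (1), (2), (3).

Conversely, let $k$ be any simple closed curve on the standard torus, and let
$V$ be a thin tubular neighborhood of $k$. Delete the interior of $V$ from the
two solid tori bounded by the torus, and call what is left $A$ and $R$. These
divide $\bd V$ into two longitudinal annuli, so we may identify $V$ with
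$L_\alpha$. In this completion $\beta$ has the knot type and framing of $k$.
Taking $k$ to be a $(1,0)$, $(1,n)$ or $(p,q)$ curve realizes (1), (2) or (3).

\medskip\noindent
{\bf CASE 2:} No disk component of $F$ is bounded by $\alpha$ or $\beta$.

Then $c=\gamma$. The rest of $F$ has boundary $\alpha\cup\beta$, Euler
characteristic $0$ and no disk component, so it is an annulus $C$.

\begin{lem} \label{lem_trefoil}
The manifold $L_\gamma$ is the exterior of a trefoil, with $\alpha$ and $\beta$
as meridians.
\end{lem}

\begin{proof}
Attach 2-handles to $L$ along both $\alpha$ and $\beta$. They cancel the two
1-handles and leave a ball, which we place in $S^3$. On its boundary, $\gamma$
separates the two ends of each 2-handle. Span $\gamma$ by a disk in the
complementary ball. Thickening this disk embeds $L_\gamma$ in $S^3$. The rest of
$S^3$ consists of two balls, one on each side of the disk, joined by the two
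handles. This is a solid torus with meridians $\alpha$ and $\beta$.

So $L_\gamma$ is a knot exterior. Put $g=x$ and $h=y^{-1}$. By (\ref{eq_word}),
its group is $\langle g,h\mid ghgh^{-1}g^{-1}h^{-1}\rangle$, and the knot is a
trefoil by Proposition~\ref{prop_facts}(c).
\end{proof}

Apply Proposition~\ref{prop_P} to our completion of $L_\gamma$. It shows that
$W=A\cup_CR$ is a solid torus with trefoil core and with meridians $\alpha$ and
$\beta$. These curves bound disjoint meridian disks of $W$, so the template is
standard.

Suppose $\alpha$ runs $i\ge0$ times along $A$ and $j\ge0$ times along $R$. By
Mayer--Vietoris, $H_1(W)$ is generated by $a$ and $r$ with the relation
$ia=jr$, and $ia$ is the class of $\alpha$. That class is zero, so
\[ \Z\cong H_1(W)\cong\Z/i\oplus\Z/j . \]
Hence $\{i,j\}=\{0,1\}$, and after reversing the flow if necessary, $j=1$. Now
$C$ is longitudinal in $R$. By Proposition~\ref{prop_facts}(b), the core of $W$
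is $a$, which is therefore a trefoil with meridians $\alpha$ and $\beta$. Also
$r$ is isotopic to $\alpha$ within $R$, and so is a meridian of $a$. This
is (T).

Conversely, embed $L_\gamma$ as in Lemma~\ref{lem_trefoil}, with complementary
solid torus $W$. Let $R$ be a thin collar in $W$ on the annulus
$\bd_-L_\gamma$, and let $A$ be the closure of $W\setminus R$. This is a
completion in which $a$ is the trefoil and $r$ is a meridian, so (T) occurs.
\end{proof}

\begin{cor}
A standard template in Theorem~\ref{thm_LS} is isotopic to the usual picture of
the Lorenz template or to its mirror image.
\end{cor}

\begin{proof}
The curves $\alpha$ and $\beta$ bound disjoint disks outside $L$. We saw this in
Case 2. In Case 1 it holds because $L_\alpha$ is then an unknotted solid torus
with preferred longitude $\beta$. So the embedding of $L$ extends to the ball
obtained by attaching 2-handles along $\alpha$ and $\beta$. The usual picture
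has the same property, and any two embeddings of a ball in $S^3$ are isotopic up
to reflection.
\end{proof}

\begin{rem}[Concluding remarks]
The count also covers the variant in \cite{S} where the attractor and repeller
are fixed points. Then $A$ and $R$ are balls and $\chi(F)=3$. Thus $F$ consists
of three disks, and the template is standard.
\end{rem}

\end{document}
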